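\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}
\newcomm{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pdeg}{pardeg}

\begin{document}
\title[Fuchsian systems with vanishing $p$-curvature]
{Fuchsian systems with vanishing $p$-curvature\\ and products of unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

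\begin{abstract}
We determine the possible local exponents of a Fuchsian system in
characteristic $p$ with a full set of rational solutions. The rank, the prime
and the singular points are arbitrary. Such a system exists if and only if
there are complex unitary matrices with product $1$ whose eigenvalues are the
corresponding $p$-th roots of unity. We deduce this from a theorem valid on
every curve: the Frobenius pull-back of a general semistable parabolic bundle
with weights in $\frac1p\ZZ$, twisted by any given line bundle, has at most one
non-zero cohomology group.

As an application we extend Han's criterion for the vanishing of the syzygy gap
from rank $2$ to every rank, for weights of width less than $p$. We show that
without a restriction on the weights the extension is false in rank $3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The eigenvalue problem for unitary matrices}
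Let $\alpha=(\alpha^1,\dots,\alpha^m)$ be a tuple of vectors in $\mathbb R^n$.
We call $\alpha$ \emph{unitary} if there are $U_1,\dots,U_m\in U(n)$ such that
$U_1\cdots U_m=1$ and the eigenvalues of $U_i$ are
$\exp(2\pi\sqrt{-1}\,\alpha^i_j)$, $1\le j\le n$.

Unitary tuples are completely understood. By the theorem of Mehta and Seshadri
\cite{MS} they are the weights of semistable parabolic bundles of degree $0$ on
$\PP^1_\CC$. Agnihotri--Woodward \cite{AW} and Belkale \cite{Be1} described
them by explicit linear inequalities coming from quantum Schubert calculus.

\subsection{The problem in characteristic $p$}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$a_1,\dots,a_m\in k$ be distinct. Consider a Fuchsian system
\begin{equation}\label{E:fuchs}
\frac{dy}{dz}=\sum_{i=1}^m\frac{A_i}{z-a_i}\,y,\qquad
A_i\in\operatorname{Mat}_n(k),\qquad \sum_i A_i=0 .
\end{equation}
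It has a fundamental solution in $GL_n(k(z))$ exactly when its $p$-curvature
vanishes. In that case every $A_i$ is diagonalizable with eigenvalues in
$\mathbb F_p$. Which collections of eigenvalues occur? This is the
Deligne--Simpson type existence problem for systems with vanishing
$p$-curvature. We know of no previous answer in general rank. Our first result
gives a complete one.

\begin{Thm}\label{T:fuchs}
Let $\lam=(\lam^1,\dots,\lam^m)$ with $\lam^i\in\ZZ^n$. The following are
equivalent.
\begin{enumerate}
\item[(a)] There is a system \eqref{E:fuchs} with vanishing $p$-curvature in
which $A_i$ has eigenvalues $\lam^i_1,\dots,\lam^i_n$ modulo $p$.
\item[(b)] The tuple $\lam/p$ is unitary.
\end{enumerate}
\end{Thm}

In particular (a) does not depend on the points $a_i$. No inequality between
$n$ and $p$ is assumed.

\subsection{Han's theorem and its higher rank version}\label{SS:han}
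Now let $a_1,\dots,a_m$ be distinct points of $\PP^1_k$. Assume that
$$
\lam^i_1\ge\dots\ge\lam^i_n\quad\text{for all }i,\qquad
\sum_{i,j}\lam^i_j=0 .
$$
Let $\xi=(\xi^1,\dots,\xi^m)$ be a tuple of complete flags
$\xi^i_1\subset\dots\subset\xi^i_n=k^n$. Define a vector bundle
$E(\xi,\lam)\subset k(z)^n$ on $\PP^1$ as follows. Away from the points $a_i$
it is $\OO^n$. Near $a_i$, with a local parameter $x$, it is
$$
\sum_j x^{-\lam^i_j}\,\OO\otimes\xi^i_j .
$$
This Hecke modification of $\OO^n$ has degree $0$, and we ask when it is
trivial.

For $n=2$, $m=3$ and three distinct lines, $E(\xi,\lam)$ is a twist of the
syzygy bundle of $x^a,y^b,(x+y)^c$, where $a,b,c$ are the differences
$\lam^i_1-\lam^i_2$. Its splitting type was computed by Han \cite{Han} (see
also \cite{Mon}). Her theorem underlies calculations of Hilbert--Kunz
multiplicities and of the weak Lefschetz property \cite{BK}. It says in
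particular that $E(\xi,\lam)$ is trivial if and only if, for every power $q$ of
$p$, the point $(a,b,c)/q$ has taxicab distance at least $1$ from all integer
points with odd sum. These are exactly the inequalities which say that $\lam/q$
is unitary. In this form the criterion makes sense for all $n$ and $m$.

\begin{Thm}\label{T:han}
\begin{enumerate}
\item If $E(\xi,\lam)$ is trivial for some $\xi$, then $\lam/q$ is unitary for
every power $q$ of $p$.
\item Assume that $\lam^i_1-\lam^i_n<p$ for all $i$. Then $E(\xi,\lam)$ is
trivial for general $\xi$ if and only if $\lam/p$ is unitary.
\item The converse of \textup{(1)} is false for $n=m=3$ and $p=7$.
\end{enumerate}
\end{Thm}

By Belkale's quantum saturation theorem \cite{Be2}, the condition in (2) is
also equivalent to the non-vanishing of the space of $\mathfrak{sl}_n$
conformal blocks of genus $0$ and level $p$ with weights $\lam^i$. We do not
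have a criterion for triviality outside the range of (2). Part (3) shows that
it cannot be the one suggested by rank $2$.

\subsection{Arbitrary curves}\label{SS:curves}
Let $C$ be a smooth connected projective curve of genus $g$ over $k$, and let
$D=a_1+\dots+a_m$ be a reduced divisor, possibly zero. By a \emph{dormant
connection} we mean a vector bundle $E$ on $C$ with a connection
$\nabla:E\to E\otimes\Omega(D)$ whose $p$-curvature is zero. These are the
Frobenius pull-backs of parabolic bundles with weights in $\frac1p\ZZ$
(Lemma \ref{L:descent}).

The \emph{type} $\tau$ of a dormant connection consists of its rank, its degree
and the eigenvalues of its residues, with multiplicities. The dormant
connections of type $\tau$ form a smooth irreducible stack $\MM_\tau$. A
subbundle preserved by $\nabla$, or the quotient by such a subbundle, is called
\emph{horizontal}. We call $(E,\nabla)$ \emph{semistable} if no horizontal
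subbundle has larger slope than $E$. This is much weaker than semistability of
the bundle $E$.

The main result of the paper says that, for a general dormant connection,
horizontal subbundles and quotients are the only obstructions to the vanishing
of cohomology.

\begin{Thm}\label{T:main}
Let $L$ be any line bundle on $C$, and put $t=g-1-\deg L$.
\begin{enumerate}
\item Suppose that some point of $\MM_\tau$ has no horizontal quotient of slope
$<t$. Then $H^1(C,E\otimes L)=0$ for general $(E,\nabla)\in\MM_\tau$.
\item Suppose that some point of $\MM_\tau$ has no horizontal subbundle of
slope $>t$. Then $H^0(C,E\otimes L)=0$ for general $(E,\nabla)\in\MM_\tau$.
\end{enumerate}
In particular, if $\MM_\tau$ has a semistable point, then for general
$(E,\nabla)$ at least one of the two groups vanishes.
\end{Thm}

Both hypotheses are necessary, by the Riemann--Roch theorem.

\subsection{The method and earlier work}
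Suppose that both cohomology groups are non-zero at the general point. A
section $u$ of $E\otimes L$ and a map $v:E\otimes L\to\Omega$ give a Higgs
field $\phi=u\otimes v$ of rank one. The proof has three steps.

\smallskip
1) The whole line $\nabla+\eps\phi$ consists of dormant connections.

2) Letting $\eps\to\infty$, we find that $v$ kills all derivatives of $u$. This
produces a proper horizontal subbundle.

3) The quotient by this subbundle can be made general, and we use induction on
the rank.

\smallskip
Step 1 begins with the usual Petri argument of Brill--Noether theory. The same
kind of first order argument, followed by an induction on general subobjects,
is used by Schofield \cite{Sch} and Derksen--Weyman \cite{DW} for quivers, and
by Belkale \cite{Be2} for parabolic bundles. There two objects vary
independently, and first order information suffices. Here the second object is
the Frobenius direct image of $L$, which is not general; on $\PP^1$ it does not
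move at all. Steps 1 and 2 replace the missing deformations. Geometrically,
Step 1 reflects the fact that dormant connections form a Lagrangian among all
connections with the given residues (cf.\ \cite{BB}), but we do not use this.

The closest earlier results known to us, apart from Han's theorem, are the
following. Raynaud \cite{Ray} proved that the bundle of locally exact forms has
a theta divisor. Mehta and Pauly \cite{MP} proved that Frobenius direct images
of semistable bundles are semistable in genus $g\ge2$; this gives vanishing
statements like Theorem \ref{T:main} for $D=0$ after a sufficiently large
multiple of the type is taken. Osserman \cite{Oss} classified dormant
connections on a given bundle on $\PP^1$ in terms of their kernels. Dormant
\emph{opers}, whose underlying bundles are as unstable as possible, were
studied by Mochizuki \cite{Moc}, from whom we take the word ``dormant'', and
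were counted by Wakabayashi \cite{Wak}. We are concerned with the opposite
extreme.

\subsection{Contents}
In Section \ref{S:basic} we review Cartier descent with logarithmic poles. In
Section \ref{S:main} we carry out the three steps and prove Theorem
\ref{T:main}. In Section \ref{S:line} we specialize to $\PP^1$ and prove
Theorem \ref{T:fuchs} and Theorem \ref{T:han}(1),(2). Section \ref{S:three}
contains the example for Theorem \ref{T:han}(3).

\section{Basic results about dormant connections}\label{S:basic}

\subsection{Parabolic bundles}\label{SS:par}
A parabolic bundle on a pointed curve is a vector bundle $V$ with a decreasing
filtration of its fiber at each marked point. The jumps of the filtrations lie
in $[0,1)$ and are called the weights. The parabolic degree $\pdeg V$ is
$\deg V$ plus the sum of all the weights, counted with multiplicities.
Subbundles and quotients carry the induced filtrations. The type of $V$
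consists of its rank, its parabolic degree and its weights.

We use the following standard facts, which hold over every algebraically closed
field (cf.\ \cite{MS,MY}). The stack of parabolic bundles of a given type is
smooth and irreducible, since it is a bundle of flag varieties over the stack
of vector bundles of given rank and degree. Every parabolic bundle has a unique
Harder--Narasimhan filtration, and the types of its factors are constant on a
dense open substack. For every real $t$, having no quotient of parabolic slope
$<t$ is an open condition. In particular semistability is open.

\subsection{The $p$-curvature}\label{SS:pcurv}
Let $\Fr:C\to C'$ be the relative Frobenius morphism, and mark on $C'$ the
images of the points $a_i$. Put $K=k(C)$. Fix $z\in K$ with $dz\ne0$, and a
non-empty affine open set $C_0\subset C\setminus D$ on which $z$ is an \'etale
coordinate. Put $\partial=d/dz$. Over $C_0$ we write $\nabla$ also for the
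operator $\nabla_\partial$. Since $\partial^p=0$, a connection is dormant if
and only if $\nabla^p=0$ on $C_0$. We use the same definition for families over
an arbitrary $k$-scheme.

The next lemma is the well-known logarithmic form of Cartier descent. We recall
the proof in order to fix the conventions.

\begin{Lem}\label{L:descent}
The functor $(E,\nabla)\mapsto V=\ker\nabla$ is an equivalence between dormant
connections on $(C,D)$ and parabolic bundles on $C'$ with weights in
$\frac1p\ZZ$. The same holds for families, compatibly with base change.
Moreover:
\begin{enumerate}
\item If the weights at $a_i$ are $c_j/p$, then the residue of $\nabla$ at
$a_i$ is diagonalizable with eigenvalues $-c_j$. Also $\deg E=p\cdot\pdeg V$.
\item Horizontal subbundles and quotients of $E$ correspond to subbundles and
quotients of $V$.
\item Locally on $C$ every horizontal subbundle has a horizontal complement.
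\end{enumerate}
\end{Lem}

\begin{proof}
Away from $D$ this is Cartier's theorem \cite[Theorem 5.1]{Katz}. Let $x$ be a
local parameter at a point of $D$, and put $\vartheta=\nabla_{x\,d/dx}$. The
vanishing of the $p$-curvature means that $\vartheta^p=\vartheta$. The
eigenspaces of $\vartheta$ therefore make $E$ a $\ZZ/p$-graded module over
$\OO_C=\bigoplus_{j=0}^{p-1}x^j\OO_{C'}$.

By Nakayama's lemma $E$ has a local basis $b_1,\dots,b_n$ with
$\vartheta b_j=-c_jb_j$, where $0\le c_j<p$. The sections $e_j=x^{c_j}b_j$ form
a basis of $V$. The subsheaves $\{s\in V: x^{-c}s\in E\}$, $0\le c\le p$,
define a filtration of the fiber of $V$, in which we give $e_j$ the weight
$c_j/p$. Conversely, $E$ is recovered as the span of the sections $x^{-c_j}e_j$,
for any basis $e_j$ of $V$ adapted to the filtration. This gives the
equivalence, over any base. It also gives (1), because $E/\Fr^*V$ has length
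$\sum_jc_j$ at our point.

A horizontal subbundle is a graded submodule, and a homogeneous local basis of
it extends to one of $E$. This gives (2) and (3).
\end{proof}

Thus $\MM_\tau$ is smooth and irreducible, and the hypotheses of Theorem
\ref{T:main} are open conditions on it.

\begin{Lem}\label{L:move}
Let $0\to F\to E\to Q\to0$ be an exact sequence of dormant connections, with
$E$ of type $\tau$ and $Q$ of type $\tau'$. Let $\mathcal U\subset\MM_\tau$ be
an open neighborhood of $E$, and let $\mathcal U'\subset\MM_{\tau'}$ be any
non-empty open substack. Then there is an exact sequence of dormant connections
$$
0\to F\to E'\to Q'\to0
$$
with the same $F$, such that $E'\in\mathcal U$ and $Q'\in\mathcal U'$.
\end{Lem}

\begin{proof}
Choose a smooth morphism $S\to\MM_{\tau'}$ from a connected affine variety and
a point $s_0\in S$ which maps to $Q$. Let $Q_S$ be the corresponding family. By
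Lemma \ref{L:descent}, the horizontal maps $Q_S\to F$ form a vector bundle
$\mathcal H$ on $C'\times S$, compatibly with base change. By Lemma
\ref{L:descent}(3), the given extension is defined by a class in
$H^1(C',\mathcal H_{s_0})$.

Since $C'$ is a curve and $S$ is affine, this class lifts to
$H^1(C'\times S,\mathcal H)$. We obtain a family of extensions
$0\to F\to E_s\to Q_s\to0$ of dormant connections with $E_{s_0}=E$. The
conditions $E_s\in\mathcal U$ and $Q_s\in\mathcal U'$ define open subsets of
$S$. The first contains $s_0$. The second is non-empty because $\MM_{\tau'}$ is
irreducible and $S\to\MM_{\tau'}$ is open. Since $S$ is irreducible, they meet.
\end{proof}

\section{The main construction}\label{S:main}

\subsection{Higgs fields of rank one}\label{SS:higgs}
Fix a type $\tau$ and an integer $d$. Let $\NN$ be the stack of triples
$(E,\nabla,L)$, where $(E,\nabla)\in\MM_\tau$ and $L$ is a line bundle of degree
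$d$ on $C$. It is smooth and irreducible. Let $\NN^\circ\subset\NN$ be the open
substack on which $h^0(E\otimes L)$ takes its smallest value.

For every $L$ of degree $d$, the open substack
$$
\MM_\tau^L=\{(E,\nabla)\in\MM_\tau:\ (E,\nabla,L)\in\NN^\circ\}
$$
is non-empty. Indeed, for $M\in\Pic^0(C')$ the operation
$(E,L)\mapsto(E\otimes\Fr^*M,\,L\otimes\Fr^*M^{-1})$ preserves $\NN^\circ$, and
the isogeny $\Fr^*:\Pic^0(C')\to\Pic^0(C)$ is surjective.

Since $\NN^\circ$ is reduced, the spaces $H^0(E\otimes L)$ and
$\Hom(E\otimes L,\Omega)=H^1(E\otimes L)^*$ form vector bundles on it,
compatibly with arbitrary base change. Let $\mathcal Y$ be the total space of
their direct sum. This is a smooth stack. It classifies the data
$$
(E,\nabla,L)\in\NN^\circ,\qquad u\in H^0(E\otimes L),\qquad
v:E\otimes L\to\Omega .
$$
To such data we attach the Higgs field
$\phi=u\otimes v:E\to E\otimes\Omega$. Over $C_0$ we write $\phi=f\,dz$, where
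$f$ is an endomorphism of $E$. We expand
\begin{equation}\label{E:expand}
(\nabla+\eps f)^p=\sum_{j=0}^p\eps^jP_j .
\end{equation}
Here $P_0=\nabla^p=0$ and $P_p=f^p$. Since
$\binom{p-1}{i}\equiv(-1)^i \pmod p$, we also have
$$
P_1=\sum_{i=0}^{p-1}\nabla^if\,\nabla^{p-1-i}=(\ad\nabla)^{p-1}f .
$$

\begin{Lem}\label{L:petri}
At every $k$-point of $\mathcal Y$ we have $f^2=0$ and $P_1=0$.
\end{Lem}

\begin{proof}
A first order deformation of $(E,\nabla,L)$ in $\NN$ gives a deformation of
$E\otimes L$, with a class $\kappa\in H^1(C,\End E)$. The section $u$ extends
to this deformation, because our point lies in $\NN^\circ$. Hence $\kappa u=0$
in $H^1(E\otimes L)$. Applying $v$, we get
\begin{equation}\label{E:petri}
\tr(\kappa\phi)=0\quad\text{in }H^1(C,\Omega).
\end{equation}

Deforming only $L$, we obtain every $\kappa\in H^1(C,\OO)\cdot\mathrm{id}$. By
Serre duality $\tr\phi=v(u)=0$. Since $f$ has rank at most one, $f^2=0$.

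Next choose $b\in C_0$ and put $x=z-z(b)$. Choose a horizontal basis of $E$ on
a neighborhood $U\subset C_0$ of $b$ in which $x$ vanishes only at $b$. Let
$f=\sum_{i\ge0}f_ix^i$ be the Taylor expansion of $f$ in this basis. For a
constant matrix $X$ and $j\ge1$, the endomorphism $\eta=x^{-pj}X$ is horizontal
on $U\setminus\{b\}$. Gluing the constant families on $U$ and on
$C\setminus\{b\}$ by $1+\eps\eta$ therefore gives a first order deformation of
$(E,\nabla)$ as a dormant connection. For this deformation \eqref{E:petri}
reads
$$
0=\Res_b\tr(\eta\phi)=\tr(Xf_{pj-1}).
$$
So $f_{pj-1}=0$ for all $j$, that is, $\partial^{p-1}f=0$. In a horizontal
basis $\ad\nabla$ acts as $\partial$. Hence $P_1=0$.
\end{proof}

\begin{Prop}\label{P:line}
At every $k$-point of $\mathcal Y$ we have $(\nabla+\eps f)^p=0$ identically in
$\eps$.
\end{Prop}

\begin{proof}
Choose a smooth morphism $S=\operatorname{Spec}R\to\mathcal Y$ from an affine
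variety whose image contains the given point. Let $(E,\nabla,L,u,v)$ now denote
the corresponding family on $C\times S$. Since $S$ is reduced, the identities
of Lemma \ref{L:petri} hold for this family.

Put $S[\eps]=\operatorname{Spec}R[\eps]/(\eps^2)$. Pull back $E,L,u,v$ by the
projection $S[\eps]\to S$, and equip the pull-back of $E$ with the connection
$\nabla+\eps\phi$. It is dormant because $P_0=P_1=0$. We obtain a morphism
$S[\eps]\to\mathcal Y$ extending the given morphism on $S$.

Since $S$ is affine and $S\to\mathcal Y$ is smooth, this morphism lifts to a
morphism $S[\eps]\to S$ which is the identity on $S$. Such a lift consists of a
derivation $\delta$ of $R$ and an isomorphism, equal to the identity modulo
$\eps$, between our family over $S[\eps]$ and the pull-back of the original
family by $1+\eps\delta$. The isomorphism amounts to $\OO_C$-linear operators
$\delta$ on $E$ and on $L$, satisfying the Leibniz rule over $R$, such that
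$$
\delta u=0,\qquad \delta v=0,\qquad [\delta,\nabla]=f .
$$
The first two equalities give $[\delta,f]=0$.

It follows that $\ad\delta$ acts on $(\nabla+\eps f)^p$ as $d/d\eps$ does. In
the notation of \eqref{E:expand},
$$
[\delta,P_j]=(j+1)P_{j+1}.
$$
Starting from $P_0=0$, we get $P_j=0$ for all $j\le p-1$. The recursion gives
no information about $P_p$, but $P_p=f^p=0$ by Lemma \ref{L:petri}.
\end{proof}

\subsection{The limit $\eps\to\infty$}
The second step takes place at the generic point of $C$. Let $M$ be a
finite-dimensional $K$-vector space with a connection $\nabla$, that is, an
additive operator satisfying the Leibniz rule with respect to $\partial$. We
denote the dual connection on $M^*$ by the same letter.

\begin{Lem}\label{L:wkb}
Let $u\in M$ and $v\in M^*$. Assume that $(\nabla+\eps\,u\otimes v)^p=0$
identically in $\eps$. Then $v(\nabla^ju)=0$ for all $j\ge0$.
\end{Lem}

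\begin{proof}
Put $u_j=\nabla^ju$ and $v_i=\nabla^iv$. Suppose that the assertion fails, and
let $l\ge0$ be minimal with $h:=v(u_l)\ne0$. The Leibniz rule gives
$$
v_i(u_j)=0\quad(i+j<l),\qquad v_i(u_j)=(-1)^ih\quad(i+j=l).
$$
So the matrix $(v_i(u_j))_{0\le i,j\le l}$ is invertible, and
$$
M=Ku_0\oplus\dots\oplus Ku_l\oplus W,\qquad W=\bigcap_{i\le l}\ker v_i .
$$
Comparing dimensions, we see that $\bigcap_{i<l}\ker v_i=Ku_0\oplus W$. For
$w\in W$ and $i<l$ we have $v_i(\nabla w)=-v_{i+1}(w)=0$. Hence
\begin{equation}\label{E:W}
\nabla W\subset Ku_0\oplus W .
\end{equation}

Let $s$ be an indeterminate with $\partial s=0$, and put
$\nabla_s=\nabla+s^{l+1}u\otimes v$. Take the basis of $M[s^{\pm1}]$ formed by
the vectors $\tilde u_j=s^{-j}u_j$, $0\le j\le l$, and a basis of $W$. We have
$$
\nabla_s\tilde u_j=s\,\tilde u_{j+1}\quad(j<l),\qquad
\nabla_s\tilde u_l=s\,h\,\tilde u_0+s^{-l}\nabla u_l,\qquad
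\nabla_sw=\nabla w\quad(w\in W).
$$
In this basis the coordinates of $s^{-l}\nabla u_l$ lie in $K[s^{-1}]$. By
\eqref{E:W} the coordinates of $\nabla w$ lie in $K$. Therefore
$$
\nabla_s=\partial+sN+B,
$$
where $B$ has entries in $K[s^{-1}]$, and the matrix $N$ is given by
$N\tilde u_j=\tilde u_{j+1}$ for $j<l$, $N\tilde u_l=h\tilde u_0$ and $NW=0$.

The coefficient of $s^p$ in $\nabla_s^p$ is $N^p$, so $N^p=0$. But
$N^{l+1}\tilde u_0=h\tilde u_0$ with $h\ne0$, so $N$ is not nilpotent. This is
a contradiction.
\end{proof}

\subsection{The subbundle generated by the sections}\label{SS:hull}
Let $(E,\nabla)$ be a dormant connection and $L$ a line bundle. Trivialize $L$
at the generic point. Let $G_L(E)\subset E$ be the subbundle whose generic
fiber is spanned by the vectors $\nabla^ju$, where $j\ge0$ and
$u\in H^0(E\otimes L)$. It is horizontal, and it does not depend on the
trivialization. By construction
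\begin{equation}\label{E:hull}
H^0(G_L(E)\otimes L)=H^0(E\otimes L),\qquad G_L(G_L(E))=G_L(E).
\end{equation}
Proposition \ref{P:line} and Lemma \ref{L:wkb} together give the following.

\begin{Prop}\label{P:kill}
If $(E,\nabla)\in\MM_\tau^L$, then every map $v:E\otimes L\to\Omega$ vanishes
on $G_L(E)\otimes L$. \qed
\end{Prop}

\subsection{Proof of Theorem \ref{T:main}}
We prove (1) by induction on the rank, with $L$ fixed. The hypothesis defines a
non-empty open substack of $\MM_\tau$. Choose a point $(E,\nabla)$ in its
intersection with $\MM_\tau^L$. By semicontinuity it is enough to show that
$H^1(E\otimes L)=0$. Suppose that this group is non-zero.

The slope of $E$ is at least $t$, so $\chi(E\otimes L)\ge0$. Hence
$H^0(E\otimes L)\ne0$, and $F=G_L(E)$ is non-zero. By Serre duality there is a
non-zero map $E\otimes L\to\Omega$, so $F\ne E$ by Proposition \ref{P:kill}. In
rank one this is already a contradiction.

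In general, $Q=E/F$ is a dormant connection of smaller rank. Its horizontal
quotients are horizontal quotients of $E$, so their slopes are at least $t$. By
the induction hypothesis, $H^1(Q'\otimes L)=0$ for all $Q'$ in a non-empty open
substack $\mathcal U'$ of the stack of dormant connections of the same type as
$Q$. Lemma \ref{L:move} provides an exact sequence
$$
0\to F\to E'\to Q'\to0,\qquad E'\in\MM_\tau^L,\quad Q'\in\mathcal U'.
$$
Both $E$ and $E'$ lie in $\MM_\tau^L$. Hence, using \eqref{E:hull},
$$
h^0(E'\otimes L)=h^0(E\otimes L)=h^0(F\otimes L),\qquad
h^1(E'\otimes L)=h^1(E\otimes L)\ne0 .
$$
So all sections of $E'\otimes L$ lie in $F\otimes L$, and
$G_L(E')=G_L(F)=F$. By Proposition \ref{P:kill}, applied to $E'$, a non-zero
map $E'\otimes L\to\Omega$ factors through $Q'\otimes L$. This contradicts
$H^1(Q'\otimes L)=0$ and proves (1).

The dual of a dormant connection is dormant. Applying (1) to the dual type and
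to the line bundle $\Omega\otimes L^{-1}$, we get (2) by Serre duality.
Finally, a semistable point satisfies the hypothesis of (1) if its slope is at
least $t$, and the hypothesis of (2) if its slope is at most $t$. \qed

\section{The case of the projective line}\label{S:line}

\subsection{Comparison with characteristic zero}
We use the theorem of Mehta and Seshadri in the following form (see \cite{MS},
and \cite{AW,Be1} for genus $0$). A tuple $\alpha$ is unitary if and only if
$\PP^1_\CC$, with $m$ marked points, carries a semistable parabolic bundle of
parabolic degree $0$ whose weights are the fractional parts of the
$\alpha^i_j$. The sign convention for the monodromy plays no role, since
$\alpha$ is unitary if and only if $-\alpha$ is.

The next lemma is the usual Harder--Narasimhan recursion.

\begin{Lem}\label{L:indep}
The existence of a semistable parabolic bundle of a given type on $\PP^1$ does
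not depend on the algebraically closed ground field or on the position of the
marked points.
\end{Lem}

\begin{proof}
For parabolic bundles $V,V'$ of types $\sigma,\sigma'$, let
$\chi(\sigma,\sigma')$ be the Euler characteristic of the sheaf of maps
$V\to V'$ which respect the filtrations. By the Riemann--Roch theorem it is
biadditive and depends only on the types. The stack of parabolic bundles of
type $\sigma$ has dimension $-\chi(\sigma,\sigma)$.

Consider a decomposition $\sigma=\sigma_1+\dots+\sigma_r$ with strictly
decreasing parabolic slopes. It is the Harder--Narasimhan type of some bundle
if and only if every $\sigma_i$ admits a semistable bundle. In that case the
stack of filtered bundles with semistable factors of types
$\sigma_1,\dots,\sigma_r$ has dimension $-\sum_{i\ge j}\chi(\sigma_i,\sigma_j)$.
By the uniqueness of the Harder--Narasimhan filtration, the corresponding
stratum has the same dimension. Its codimension is therefore
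$-\sum_{i<j}\chi(\sigma_i,\sigma_j)$.

The whole stack is irreducible and its semistable locus is open. So this locus
is empty if and only if some non-empty stratum with $r\ge2$ has codimension
$0$. By induction on the rank, this condition does not depend on the field or
on the points.
\end{proof}

\begin{Prop}\label{P:trivial}
Let $C=\PP^1_k$, let $\lam^i\in\ZZ^n$, and assume that $\lam/p$ is unitary. Let
$\tau$ be the type of rank $n$ and degree $0$ whose residue at $a_i$ has
eigenvalues $-\lam^i_j$. Then $\MM_\tau$ is non-empty, and $E\simeq\OO^n$ for
general $(E,\nabla)\in\MM_\tau$.
\end{Prop}

\begin{proof}
By the theorem of Mehta and Seshadri and Lemmas \ref{L:indep} and
\ref{L:descent}, the stack $\MM_\tau$ has a semistable point. Apply Theorem
\ref{T:main} with $L=\OO(-1)$, so that $t=0$. We get
$H^0(E(-1))=H^1(E(-1))=0$ for general $(E,\nabla)$. On $\PP^1$ this means that
$E$ is trivial.
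\end{proof}

\subsection{Proof of Theorem \ref{T:fuchs}}
The connections on $\OO^n$ with logarithmic poles at $a_1,\dots,a_m$ are
exactly the operators
$$
d-\sum_iA_i\frac{dz}{z-a_i},\qquad \sum_iA_i=0,
$$
and the residue at $a_i$ is $-A_i$. So (b) implies (a) by Proposition
\ref{P:trivial}.

Conversely, $\OO^n$ has no subbundle of positive degree. By Lemma
\ref{L:descent}, a system as in (a) gives a semistable parabolic bundle of
parabolic degree $0$ whose weights are the fractional parts of the
$\lam^i_j/p$. By Lemma \ref{L:indep} such a bundle exists over $\CC$. Hence
$\lam/p$ is unitary. \qed

\subsection{Proof of Theorem \ref{T:han}(1)}
Let $q$ be a power of $p$ and put $E=E(\xi,\lam)$. Then
$V_q=E\cap k(z^q)^n$ is a vector bundle on the projective line with coordinate
$z^q$. At a marked point, with the local parameter $x=z-a_i$ or $x=1/z$, the
bundle $E$ is a $\ZZ/q$-graded module. As in Lemma \ref{L:descent}, the
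subsheaves $\{s\in V_q:x^{-c}s\in E\}$, $0\le c\le q$, define a parabolic
structure on $V_q$. Its weights are the fractional parts of the $\lam^i_j/q$,
and its parabolic degree is $0$.

Let $W\subset V_q$ be a subbundle, and let $E_W\subset E$ be the subbundle
generically spanned by $W$. It is graded at the marked points, and it is the
pull-back of $W$ elsewhere. Choosing homogeneous local bases, we find that
$\deg E_W=q\cdot\pdeg W$. If $E$ is trivial, this number is at most $0$. So
$V_q$ is semistable, and $\lam/q$ is unitary by Lemma \ref{L:indep}. \qed

\subsection{Proof of Theorem \ref{T:han}(2)}
Necessity follows from (1). Assume that $\lam/p$ is unitary. The operator $d$
makes $E(\xi,\lam)$ a dormant connection of the type $\tau$ of Proposition
\ref{P:trivial}. Put $\mu^i_j=\lam^i_j-\lam^i_n$, so that $0\le\mu^i_j<p$. As
dormant connections,
$$
E(\xi,\lam)=E(\xi,\mu)\otimes\OO\Bigl(\sum_i\lam^i_na_i\Bigr),
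$$
where $E(\xi,\mu)$ is defined by the same formula as in \S\ref{SS:han}.

The parabolic bundle attached to $E(\xi,\mu)$ is $\OO^n$, with the partial
flags obtained from the $\xi^i$ and with the weights $\mu^i_j/p$. As $\xi$
varies we get all parabolic structures on $\OO^n$ with these weights. They form
an open substack, since triviality of a bundle on $\PP^1$ is an open condition.
Tensoring with a dormant line bundle is an isomorphism of stacks, so the
connections $E(\xi,\lam)$ fill a non-empty open substack of $\MM_\tau$. It
meets the dense open substack of Proposition \ref{P:trivial}. \qed

\section{The case of three flags in rank $3$}\label{S:three}

In this section we prove Theorem \ref{T:han}(3). Let $p=7$, let
$(a_1,a_2,a_3)=(0,1,\infty)$, and put
$$
\lam^1=\lam^2=(5,0,-5),\qquad \lam^3=(8,1,-9).
$$

\subsection{The bundle is never trivial}
Since triviality is an open condition, it is enough to treat general flags. The
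plane $\xi^3_2$ then contains three distinct lines $\xi^1_2\cap\xi^3_2$,
$\xi^2_2\cap\xi^3_2$ and $\xi^3_1$. Choose generators $e,e'$ of the first two
such that $e+e'$ generates the third. In characteristic $7$ we have
$$
y:=(z-1)^7e+z^7e'=z^7(e+e')-e\ne0 .
$$
Let us check that $y$ and $zy$ are global sections of $E=E(\xi,\lam)$.

Near $0$ the bundle $E$ contains $\xi^1_2$ and $z^5k^3$, so it contains $y$.
Near $1$ it contains $\xi^2_2$ and $(z-1)^5k^3$, so it again contains $y$. Near
$\infty$ it contains $z^8\xi^3_1$ and $z\,\xi^3_2$. So it contains
$zy=z^8(e+e')-ze$, and hence also $y$.

Thus $y$ is a non-zero section of $E$ which vanishes at $\infty$. A trivial
bundle has no such section.

\subsection{The tuples $\lam/q$ are unitary}
Let $\mathfrak A$ be the alcove of $SU(3)$, that is, the set of vectors with
$\alpha_1\ge\alpha_2\ge\alpha_3\ge\alpha_1-1$ and
$\alpha_1+\alpha_2+\alpha_3=0$. The unitary triples in $\mathfrak A^3$ form a
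convex polytope \cite{AW,Be1}.

Put $\rho=(1,0,-1)$ and $\omega=(1,1,-2)$, and consider the triples
$$
T_0=(\rho,\rho,0),\quad T_1=(\rho,\rho,\rho),\quad
T_2=(\rho,\rho,2\rho),\quad T_3=(\rho,\rho,\omega).
$$
In each of them the coordinates of the three vectors can be permuted so that
the vectors add up to zero. For $T_0$ and $T_2$ this holds because $-\rho$ is a
permutation of $\rho$. For $T_1$ take the three cyclic shifts of $\rho$. For
$T_3$ use
$$
(-1,0,1)+(0,-1,1)+(1,1,-2)=0 .
$$
Hence every real multiple of every $T_j$ is unitary, with diagonal matrices
$U_i$.

For $q=1$ there is nothing to prove. For $q=7$, the triple $\lam$ is congruent
modulo $7$ to $(2\rho,2\rho,\omega)$, up to permutations of coordinates. The
triple $\frac17(2\rho,2\rho,\omega)$ is the midpoint of $\frac27T_0$ and
$\frac27T_3$, which both lie in $\mathfrak A^3$. So $\lam/7$ is unitary.

For $q\ge49$ the triples $\frac5qT_j$ lie in $\mathfrak A^3$, and
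$$
\frac{\lam}{q}=\frac15\cdot\frac5qT_1+\frac35\cdot\frac5qT_2
+\frac15\cdot\frac5qT_3 .
$$
So $\lam/q$ is unitary as well. This completes the proof of Theorem
\ref{T:han}. \qed

\end{document}
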